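\documentclass{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\hy}{\hat{y}}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Hi}{\mathsf{H}}
\newcommand{\post}[1]{\langle #1\rangle}

\title{The Price of Truthful Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analyst with budget $\cB$ wants to fit a $d$-dimensional linear model to unverifiable responses held by $n$ players, whose privacy costs have a tail of order $p>1$. Cummings, Ioannidis and Ligett showed that a vanishing budget buys squared error $n^{-\delta}$ for every $\delta<p/(2p+2)$, in approximate equilibrium. We determine the optimal error in their model. Up to absolute constants it is $\min\{1,\ d^2/n+d\,(d^2/(n\cB))^{2p/(2p+1)}\}$. We then ask for an exact equilibrium, allowing a player's privacy cost to depend arbitrarily on what she reports. For fixed $d$ and log-concave noise satisfying a mild curvature condition, the optimal error becomes $1/n+(n\cB)^{-2/3}$, whatever the value of $p$. Both rates come with matching lower bounds.
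\end{abstract}

\section{Introduction}

People who are asked for sensitive data may refuse or lie, and the analyst often cannot tell a lie from the truth. He has two instruments. He can make his computation more private, which costs accuracy, and he can pay, which costs money. This paper asks how much accuracy a given amount of money can buy when the task is linear regression.

Cummings, Ioannidis and Ligett~\cite{CIL15} introduced the model that we study. A player with cost parameter $c_i$ loses at most $c_i\eps^2$ from an $\eps$-private computation, and $c_i$ exceeds $\tau$ with probability at most $\tau^{-p}$. For each $\delta<p/(2p+2)$, their main result gives an $O(n^{-1+\delta})$-jointly differentially private mechanism with budget $O(n^{-1/2+\delta})$ and squared error $O(n^{-\delta})$.\footnote{This is the bound stated in their Corollary~1. Its proof concludes with $O(n^{-\delta/2})$. We compare against the stronger bound.} Truthful reporting by most players is an $O(n^{-3/2+\delta})$-approximate equilibrium.

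This leaves two questions. The first is the right rate: the exponent $\delta$ stays below $1/2$ however light the tail is, and no lower bound is given. The second is whether truthfulness can be made exact. The slack $n^{-3/2+\delta}$ accounts for the privacy that a player might gain by lying. It has the same order as her entire payment, so a flat fee would satisfy the same equilibrium guarantee. We answer both questions.

\subsection{Our Results}

\begin{theorem}[Main result (Informal)]\label{thm.informal}
Let $\cB$ be the analyst's budget.
\begin{enumerate}
\item Under the assumptions and solution concept of~\cite{CIL15}, the optimal mean squared error has order
\[
\cR(n,d,\cB)=\min\left\{1,\ \frac{d^2}{n}+d\left(\frac{d^2}{n\cB}\right)^{\frac{2p}{2p+1}}\right\}.
\]
\item Suppose that incentives must be exact, however privacy costs depend on reports and however the nearly indifferent players behave. For fixed $d$, and noise satisfying Assumption~\ref{a.noise}, the optimal mean squared error has order $\min\{1,\ 1/n+(n\cB)^{-2/3}\}$.
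\end{enumerate}
\end{theorem}

Corollary~\ref{cor.main} is the formal statement. With a vanishing budget, the first part raises the limiting exponent from $p/(2p+2)$ to $2p/(2p+1)$, which tends to the non-private exponent $1$ as $p$ grows. At each privacy level used in~\cite{CIL15}, it squares their error bound while lowering both the budget and the equilibrium slack (Corollary~\ref{cor.compare}). The second part removes the slack, and its exponent $2/3$ still exceeds $p/(2p+2)$ for every $p$.

Optimality is in the worst case over instances, and one explicit instance gives both lower bounds. The second part is less complete than the first: it needs a condition on the noise, and we do not determine its dependence on $d$. As is usual in peer prediction, our mechanisms may also have uninformative equilibria.

\subsection{Related Work}

The study of markets for private data begins with Ghosh and Roth~\cite{GR11}, and the quadratic cost bound is due to Chen et al.~\cite{CCKMV13}. Ghosh et al.~\cite{GLRS14} combined differential privacy with peer prediction~\cite{MRZ05} to buy unverifiable bits. Their equilibrium is exact, which is possible because the two values of a bit induce well separated beliefs. Real-valued responses have no such separation. Our first payment rule follows \cite{GLRS14,CIL15} in using a quadratic score, and follows \cite{CIL15} in scoring each half of the population against the other. Limits on the payments needed for accuracy are known in other models, including counting with verifiable data~\cite{GR11,NVX14} and hypothesis testing with locally randomized bits~\cite{WYZ16}. Fallah et al.~\cite{FMMO22} design optimal mechanisms for mean estimation when players report their costs.

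Qiu, Liu and Wang~\cite{QLW22} extend~\cite{CIL15} to generalized linear models and heavy-tailed data, and Zhu et al.~\cite{ZMDLXW24} extend it to sparse regression. Both obtain vanishing error and budget in approximate equilibrium, assuming exponential tails for the costs. The latter also assume costs cubic in $\eps$. Their squared error scales as $1/(n\eps^2)$, which under quadratic costs would not vanish together with the budget. These papers allow more general data distributions than we do.

Our first estimator is an exponential mechanism~\cite{MT07} whose score is a supremum of one-dimensional statistics, in the spirit of~\cite{LKO22}. Comparable rates for robust private regression with Gaussian features are known~\cite{AUZ23,ABMT25}, and we make no claim of novelty for this technique. Our lower bounds use the packing and coupling methods of~\cite{HT10,ASZ21}.

Frongillo, Kash and Monroe~\cite{FKM25} show that when real signals are reduced to binary reports, the informative equilibria of agreement payments are often unstable. This is the obstacle that our second mechanism has to overcome. Its solution concept is a version of the sets closed under rational behavior of Basu and Weibull~\cite{BW91}, and its random cutoffs resemble the random prices of Becker, DeGroot and Marschak~\cite{BDM64}.

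\section{Model and Preliminaries}

\subsection{A Regression Setting}

There are $n\ge2$ players. Player $i$ has features $x_i$, uniform on the unit ball of $\R^d$, and a response $y_i=\theta^\top x_i+z_i$. The parameter $\theta$ has a known prior $\cF$ supported on $\{\|\theta\|\le R\}$. The noise $z_i$ has a known distribution $\cG$ with mean zero and support in $[-M,M]$. The variables $\theta,x_1,\dots,x_n,z_1,\dots,z_n$ are independent. Norms are Euclidean unless marked otherwise, and we write $Y=R+M$.

Features are verifiable and responses are not. Each player either sends a report or withdraws, which we denote by $\bot$. A mechanism publishes an estimate $\hth$ and makes payments $\pi_i\ge0$. A player who withdraws is paid nothing.

\subsection{Differential Privacy}

\begin{definition}[Joint differential privacy \cite{DMNS06,KPRU14}]
An output is \emph{$\eps$-differentially private} if changing one player's features and report multiplies the probability of any event by at most $e^\eps$. A mechanism is \emph{$\eps$-jointly differentially private} ($\eps$-JDP) if, for each $i$, this holds for the output $(\hth,\pi_{-i})$ under changes to the input of player $i$.
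\end{definition}

\subsection{Player Utilities}

Player $i$ has a cost parameter $c_i\ge0$, and her \emph{type} is $(x_i,y_i,c_i)$. Her utility is her payment minus her privacy cost. Strategies may use independent private randomness. Statements about types hold up to null sets. The following three assumptions are those of~\cite{CIL15}, and are in force throughout.

\begin{assumption}\label{a.cost}
In an $\eps$-JDP mechanism, the privacy cost of player $i$ lies in $[0,c_i\eps^2]$.
\end{assumption}
\begin{assumption}\label{a.indep}
Given $(x_i,y_i)$, the parameter $c_i$ is independent of the types of the other players.
\end{assumption}
\begin{assumption}\label{a.tail}
For some $p>1$, we have $\Pr[c_j>\tau\mid x_i,y_i]\le\tau^{-p}$ for all $j\ne i$ and $\tau>0$.
\end{assumption}

We call costs \emph{fixed} if a participant's cost is the same for all reports, as in the definition of equilibrium in~\cite{CIL15}. We call them \emph{report-dependent} if they are arbitrary measurable functions of types and reports satisfying Assumption~\ref{a.cost}. The truthfulness proof in~\cite{CIL15} allows for such dependence.

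\subsection{Mechanism Properties}

The \emph{risk} of a strategy profile is $\E\|\hth-\theta\|^2$ with $\theta\sim\cF$, and its \emph{budget} is $\E\sum_i\pi_i$. A profile is \emph{individually rational} for a type if that type has non-negative expected utility. The solution concept of~\cite{CIL15} is the following.

\begin{definition}[Threshold profiles]
In a \emph{$\tau$-threshold profile}, each player with $c_i\le\tau$ reports $\hy_i=y_i$, and the other players behave arbitrarily. The threshold $\tau$ is an \emph{$\eta$-approximate Bayes Nash equilibrium} if, in every such profile, no type with $c_i\le\tau$ gains more than $\eta$ by deviating. The risk and budget of $\tau$ are the suprema over these profiles.
\end{definition}

For exact equilibria we use \emph{surveys}. In a survey, player $i$ privately receives a random question $\omega_i$, independent of everything else, and chooses from a finite set of messages that includes $\bot$. Payments are bounded. The number of messages and the bound may depend on $n$ in any way. Privacy must hold for every value of the questions.

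\begin{definition}[Self-enforcing prescription]\label{def.self}
A \emph{prescription} measurably assigns a non-empty set of messages $\cP_i(x_i,y_i,c_i,\omega_i)$ to each type and question. A profile is \emph{obedient} if it uses only prescribed messages. The prescription is \emph{self-enforcing} if, whenever the others are obedient, the expected payment of each message outside $\cP_i$ falls short of that of the best-paid message by more than $c_i\eps^2$. Its risk and budget are the suprema over obedient profiles.
\end{definition}

Under a self-enforcing prescription, no saving in privacy can make disobedience worthwhile. When $\cG$ has a density, it follows that every choice of report-dependent costs admits an obedient \emph{exact} Bayes Nash equilibrium, in which all players best respond (Lemma~\ref{lem.exist}).

\section{Truthful Regression with Threshold Strategies}\label{s.threshold}

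Ridge regression controls sensitivity by shrinking toward zero, and the resulting bias limits the accuracy in~\cite{CIL15}. We avoid shrinkage by matching bounded moments, whose sensitivity is $O(1/n)$ from the start. We also separate estimation from payment. Players are risk neutral, so a single biased coin is an adequate reference for scoring them.

\subsection{Moment Mechanism}

Let $\phi$ clip a real number to $[-1,1]$, and put $\xi_i=\sqrt{d+2}\,x_i$. By rotational symmetry, $\chi=\E[\phi(v^\top\xi_i)\,v^\top x_i]$ is the same for all unit vectors $v$. Define
\[
s(t)=\sup_{\|v\|=1}\Big|\frac1n\sum_{i=1}^n\phi(v^\top\xi_i)\,\hy_i-\chi\,v^\top t\Big|,
\qquad
q(x,y)=\frac{\E[\theta\mid x_i=x,\,y_i=y]}{(d+2)Y}.
\]
We use a version of the posterior mean that has norm at most $R$ everywhere, so that $\|q\|\le1/3$.

\begin{algorithm}[h]
\caption{Moment Mechanism($\eps,a$)}\label{alg.moment}
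\begin{algorithmic}
\STATE Collect reports and clip them to $[-Y,Y]$; treat a withdrawal as $(x_i,\hy_i)=(0,0)$
\STATE Draw $\tilde\theta\in\R^d$ with density proportional to $\exp(-n\eps\,s(t)/(8Y))$
\STATE Publish the projection $\hth$ of $\tilde\theta$ onto $\{\|t\|\le R\}$
\STATE Split the players into fixed groups $N_0,N_1$ of sizes $\lfloor n/2\rfloor,\lceil n/2\rceil$, and let $\mu^j=\frac{1}{Y|N_j|}\sum_{i\in N_j}x_i\hy_i$
\STATE Draw $k$ uniformly from $\{1,\dots,d\}$, and then independent coins $o_0,o_1\in\{-1,1\}$ with means $\mu^0_k/2$ and $\mu^1_k/2$
\STATE Pay each participant $i\in N_j$ the amount $\pi_i=a\big(\frac32+o_{1-j}\,q_k(x_i,\hy_i)-\frac14q_k(x_i,\hy_i)^2\big)$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg.moment}}

Fix $\tau\ge1$ and $\eps\ge12/n$. Set $a=\tau\eps^2$ and $\alpha=\tau^{-p}$, and let $K$ be the number of players with $c_i>\tau$. Full proofs are in Appendix~\ref{app.threshold}.

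\begin{theorem}[Privacy, Individual Rationality and Budget]\label{thm.priv}
Algorithm~\ref{alg.moment} is $\eps$-JDP. Every participant is paid between $a$ and $2a$. Hence participants with $c_i\le\tau$ always have non-negative utility, and the total payment never exceeds $2n\tau\eps^2$.
\end{theorem}

\begin{theorem}[Truthfulness]\label{thm.truth}
The threshold $\tau$ is an $\eta$-approximate Bayes Nash equilibrium, with $\eta=a\alpha^2$ for fixed costs and $\eta=a\alpha^2+a$ for report-dependent costs. If all other players are truthful, then the truthful report exactly maximizes a player's expected payment.
\end{theorem}
\paragraph{Proof idea} The score rewards $q$ for being close to the expected moment vector of the other group. A truthful report predicts this vector without bias, apart from the effect of players above the threshold.

\begin{theorem}[Accuracy]\label{thm.acc}
There is an absolute constant $C$ such that, in every $\tau$-threshold profile,
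\[
\E\big[\|\hth-\theta\|^2\bigm|\theta\big]\le CY^2d\left(\frac dn+\frac{d^2}{n^2\eps^2}+\frac{\E[K^2\mid\theta]}{n^2}\right).
\]
Moreover $\E K\le\alpha n$ and $\E K^2\le\alpha n+\alpha^2n^2$. The risk is therefore $O\big(Y^2d\,(d/n+d^2/(n\eps)^2+\alpha^2)\big)$.
\end{theorem}
\paragraph{Proof idea} The score $s(t)$ is uniformly close to $\chi\|t-\theta\|$, and each misreport moves it by $O(1/n)$. Costs may be correlated through $\theta$, but Assumptions~\ref{a.indep} and~\ref{a.tail} control them in pairs, which is all that a squared error requires.

\begin{corollary}\label{cor.compare}
Fix $d,R,M$ and $\delta\in(0,\frac{p}{2p+1})$, and take $\eps=n^{-1+\delta}$ and $\tau=n^{\delta/p}$. For large $n$:
\begin{enumerate}
\item Algorithm~\ref{alg.moment} is $n^{-1+\delta}$-JDP;
\item the threshold $\tau$ is an $O(n^{-2+(2+1/p)\delta})$-approximate Bayes Nash equilibrium;
\item the risk is $O(n^{-2\delta})$;
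\item in expectation, at least a $1-n^{-\delta}$ fraction of players are truthful and have non-negative utility;
\item the budget is $O(n^{-1+(2+1/p)\delta})=o(1)$.
\end{enumerate}
\end{corollary}

This follows by substitution. For $\delta<p/(2p+2)$ we have $(1+1/p)\delta<1/2$, so items 2 and 5 are smaller than their counterparts in~\cite{CIL15}. One may instead take $\tau=n^{1/2-\delta}$. This keeps the risk at $O(n^{-2\delta})$ and reproduces their slack, their budget and, by Markov's inequality, their bound on $\Pr[K>n^{1-\delta}]$.

\paragraph{Remark} We do not claim that $\tilde\theta$ can be sampled in time polynomial in $d$. It is needed only for the optimal dependence on $d$. For fixed $d$ one can simply add Laplace noise to $\frac{d+2}{n}\sum_ix_i\hy_i$, which is unbiased under truthful reports and has variance and sensitivity $O(1/n)$.

\section{Truthful Regression in Exact Equilibrium}\label{s.exact}

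With fixed costs, the slack in Theorem~\ref{thm.truth} is only an $\alpha^2$ fraction of a payment. With report-dependent costs it is comparable to a whole payment, as in~\cite{CIL15}. We now remove it, under one more assumption.

\begin{assumption}\label{a.noise}
The noise has a log-concave density $g$. Near some point $y_0$, this density is positive and twice continuously differentiable, with $(\log g)''(y_0)<0$.
\end{assumption}

Truncated Gaussian, triangular and raised cosine noise qualify, while uniform noise does not. The prior $\cF$ remains arbitrary. If it is a point mass there is nothing to estimate, so we assume that it is not.

We ask a player only whether $y_i$ exceeds a random cutoff $\omega_i$. Unless $y_i$ is close to $\omega_i$, a bet on the other players' answers gives her a strict reason to be honest. The difficulty is feedback. Players within $w$ of their cutoffs may lie, and this changes the value of everyone's bet by an amount of order $w$. If the constant in this estimate is too large, a wider band of players is tempted to lie, and the argument unravels.

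We cancel this feedback to first order. We score together only players with similar features and cutoffs, so that the lies of nearly indifferent players have an essentially one-dimensional effect. We then subtract an exponential penalty from the bet. For a player at the cutoff, the penalty has expected slope $1$, which cancels the slope of the bet, but it has small expected value. For a player with an extreme response the penalty may be large, so we let her insure against it for a small premium.

\subsection{Stabilized Survey Mechanism}

Choose $h>0$ such that $g$ is positive and $C^2$, with $(\log g)''<0$, on $[y_0-3h,y_0+3h]$. The vectors $x$ with $\mathrm{Var}(\theta^\top x)=0$ form a proper subspace. We can therefore choose a basis $x^1,\dots,x^d$ of $\R^d$ with $\|x^k\|<\min\{1,h/R\}$ and $\mathrm{Var}(\theta^\top x^k)>0$. Let $A_k$ be the ball of radius $\rho$ around $x^k$. We always take $\rho\le h/2$ so small that these balls are disjoint and that both inequalities hold uniformly on them. Then $\Pr[x_i\in A_k]=\rho^d$.

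Questions $\omega$ are uniform on $[y_0-\rho,y_0+\rho]$. With $z\sim\cG$ and $x$ uniform on $A_k$, define
\[
S_k(t)=\Pr[t^\top x+z>\omega],\qquad \Gamma(u)=\Pr[u+z>y_0].
\]
Since $\Gamma'(u)=g(y_0-u)>0$ for $|u|\le3h$, there is a $C^2$ function $U:\R\to\R$, bounded together with its first two derivatives, such that $U(\Gamma(u))=u$ for $|u|\le2h$. Denote posterior expectations by
\[
\post{f}_{x,y}=\frac{\int f(\theta)\,g(y-\theta^\top x)\,d\cF(\theta)}{\int g(y-\theta^\top x)\,d\cF(\theta)},
\]
and call $y$ \emph{feasible} for $x$ if the denominator is positive. The penalized bet, the insured bet, and the value of the better of the two are
\[
\Phi_k(s)=U(s)-\frac{e^{\lambda U(s)}}{\lambda Z_k},\qquad
\tilde\Phi(s)=U(s)-\gamma,\qquad
\psi_k(x,y)=\max\big\{\post{\Phi_k(S_k)}_{x,y},\ \post{\tilde\Phi(S_k)}_{x,y}\big\},
\]
where $Z_k=\post{\exp(\lambda\theta^\top x^k)}_{x^k,y_0}$. The positive constants $\gamma,\lambda,\rho$ and the base fee $a_0$ are fixed in Appendix~\ref{app.exact}. They do not depend on $n$, $\eps$ or $b$.

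\begin{algorithm}[h]
\caption{Stabilized Survey Mechanism($\eps,b$)}\label{alg.survey}
\begin{algorithmic}
\STATE Ask each player with $x_i\in\bigcup_kA_k$ whether $y_i>\omega_i$; she may answer $\Lo$ (no), $\Hi$ (yes) or $\Hi'$ (yes, insured)
\STATE For each $k$, count the yes answers from $A_k$, add Laplace noise of scale $2/\eps$, and divide by $n\rho^d$ to obtain $\hat S_k$
\STATE Publish a minimizer $\hth$ of $\max_k|S_k(t)-\hat S_k|$ over $\|t\|\le R$
\STATE Pay $ba_0$ to every participant
\STATE If $x_i\in A_k$ and $i$ answered $\Hi$, add $b\,(\Phi_k(\hat S_k)-\psi_k(x_i,\omega_i))$ to her payment
\STATE If $x_i\in A_k$ and $i$ answered $\Hi'$, add $b\,(\tilde\Phi(\hat S_k)-\psi_k(x_i,\omega_i))$ to her payment
\end{algorithmic}
\end{algorithm}

Only a constant fraction of the players are asked a question. The messages of the rest are ignored.

\subsection{Analysis of Algorithm~\ref{alg.survey}}

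Put
\[
\nu=\frac1{\sqrt n}+\frac1{n\eps}+\frac{\eps^2}{b}.
\]
Given $w,\zeta>0$, call a player who is asked a question \emph{marginal} if $|y_i-\omega_i|\le w+c_i\zeta$. The \emph{truthful prescription} allows marginal and unasked players to do anything. It requires each other player to send $\Lo$ if $y_i<\omega_i$, and $\Hi$ or $\Hi'$ if $y_i>\omega_i$. In the next two theorems, constants depend on $d,p,R,M,\cF$ and $\cG$.

\begin{theorem}[Exact Truthfulness]\label{thm.exact}
Under Assumption~\ref{a.noise}, if $\nu$ is below a sufficiently small constant, then the truthful prescription is self-enforcing for some $w,\zeta=O(\nu)$.
\end{theorem}
\paragraph{Proof idea} The price $\psi_k(x_i,\omega_i)$ makes a player with $y_i=\omega_i$ indifferent, and the advantage of honesty grows linearly in $|y_i-\omega_i|$. Because of the penalty, lies within distance $w$ of the cutoffs change the value of the bet to a nearly indifferent player by only $O(\rho w)$. For small $\rho$, this cannot tempt anyone outside the band.

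\begin{theorem}[Privacy, Accuracy, Individual Rationality and Budget]\label{thm.exactacc}
In the setting of Theorem~\ref{thm.exact}, Algorithm~\ref{alg.survey} is $\eps$-JDP, and its payments are non-negative with total at most $2a_0nb$. Every obedient profile has risk $O(\nu^2)$. The expected fraction of players who are marginal, or for whom participation can yield negative utility, is $O(\nu)$.
\end{theorem}

\section{Lower Bounds}\label{s.lower}

Both lower bounds use the same \emph{hard instance}. The prior is uniform on the cube $Q=[-d^{-1/2},d^{-1/2}]^d$. The noise has density $g(z)=\cos^2(\pi z/2)$ on $[-1,1]$. The cost parameters are independent of each other, of $\theta$ and of the data, with $\Pr[c_i>\tau]=\tau^{-p}$ for $\tau\ge1$. Thus $R=M=1$, and Assumptions~\ref{a.indep}--\ref{a.noise} hold. The mechanism may be tailored to this instance.

\begin{theorem}[Lower Bound for Threshold Strategies]\label{thm.low1}
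On the hard instance, let each participant's privacy cost be $c_i\eps^2$. Consider any $\eps$-JDP mechanism and any threshold $\tau$ with budget at most $\cB$, such that all $\tau$-threshold profiles are individually rational for the types with $c_i\le\tau$. Then the risk is at least $c\,\cR(n,d,\cB)$, where $c>0$ is an absolute constant.
\end{theorem}
\paragraph{Proof idea} Individual rationality forces $\cB\ge n\tau\eps^2$. If the $\alpha$-fraction of players above the threshold shift their responses by $v^\top x_i/\alpha$, then to first order the reports look as if $\theta$ had moved by $v$. A private mechanism cannot detect the second-order difference.

\begin{theorem}[Lower Bound for Exact Incentives]\label{thm.low2}
On the hard instance, for every $\eps$, every self-enforcing prescription of an $\eps$-JDP survey with budget at most $\cB$ has risk at least $c\min\{1/d,\ 1/n+(n\cB)^{-2/3}\}$, where $c>0$ is an absolute constant.
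\end{theorem}
\paragraph{Proof idea} Since payments are non-negative, their expected size bounds how fast incentives can vary with $y_i$. Poorly paid players therefore cannot be stopped from acting as if their responses were slightly shifted. Privacy limits what can be learned from the well paid ones. When the two effects are combined, $\eps$ cancels.

\subsection{Formal Statement of Main Result}

\begin{corollary}[Main result (Formal)]\label{cor.main}
Let $n\ge2$, $d\ge1$ and $\cB>0$.
\begin{enumerate}
\item Under Assumptions~\ref{a.cost}--\ref{a.tail}, there are a jointly differentially private mechanism and a threshold $\tau$ with budget at most $\cB$ and risk at most $CY^2\,\cR(n,d,\cB)$, where $C$ is an absolute constant. The threshold is a $(\cB/n)$-approximate Bayes Nash equilibrium, and is individually rational for all $c_i\le\tau$.
\item Under Assumptions~\ref{a.cost}--\ref{a.noise}, with $d,p,R,M,\cF,\cG$ fixed, there is a jointly differentially private survey with a self-enforcing prescription of budget at most $\cB$ and risk $O(\min\{1,\ 1/n+(n\cB)^{-2/3}\})$. For every choice of report-dependent costs, this bound holds in an exact Bayes Nash equilibrium.
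\end{enumerate}
On the hard instance, the first bound is optimal up to a constant factor among individually rational thresholds, and the second among self-enforcing prescriptions.
\end{corollary}

\paragraph{Remark} For fixed $d$, the least budget that guarantees the non-private rate $O(1/n)$ therefore has order $n^{1/(2p)}$ with threshold strategies, and order $\sqrt n$ with self-enforcing prescriptions. In neither case does a vanishing budget suffice.

\appendix

\section{Technical Preliminaries}

\subsection{Standard Tools}

We use four facts about privacy. Privacy parameters add under composition. Adding independent Laplace noise of scale $\Delta/\eps$ to each coordinate of a vector with $\ell_1$ sensitivity $\Delta$ is $\eps$-private~\cite{DMNS06}. If one player changes $s(t)$ by at most $\Delta$ for every $t$, then sampling with density proportional to $e^{-\lambda s(t)}$ is $2\lambda\Delta$-private~\cite{MT07}. Finally, if $\hth$ is a function of an $\eps$-private signal, and each $\pi_i$ is a function of that signal and of player $i$'s own input, then the mechanism is $\eps$-JDP. This is the Billboard Lemma~\cite{HHRRW14}.

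We also use symmetrization and contraction~\cite[Lemma~6.3 and Theorem~4.12]{LT91}. Let $r_i$ be independent uniform signs. For independent $X_i$ and a separable, uniformly bounded class of functions $f$,
\[
\E\sup_f\Big|\sum_i\big(f(X_i)-\E f(X_i)\big)\Big|^2\le4\,\E\sup_f\Big|\sum_ir_if(X_i)\Big|^2 .
\]
For a bounded set $T\subset\R^n$ and $1$-Lipschitz functions $\phi_i$ with $\phi_i(0)=0$,
\[
\E\sup_{t\in T}\Big|\sum_ir_i\phi_i(t_i)\Big|^2\le4\,\E\sup_{t\in T}\Big|\sum_ir_it_i\Big|^2 .
\]

\subsection{Costs and Equilibria}

\begin{lemma}\label{lem.pairs}
Let $\bar c=p/(p-1)$. For $i\ne j$,
\[
\Pr[c_i>\tau,\,c_j>\tau]\le\tau^{-2p},\qquad \E[c_j\mid x_i,y_i,c_i]\le\bar c,\qquad \E[c_ic_j]\le\bar c^{\,2}.
\]
\end{lemma}
\begin{proof}
Assumptions~\ref{a.indep} and~\ref{a.tail} give $\Pr[c_j>\tau\mid x_i,y_i,c_i]\le\min\{1,\tau^{-p}\}$. Integrating over $\tau$ gives the second claim. By averaging, $\Pr[c_i>\tau]\le\tau^{-p}$ and $\E c_i\le\bar c$ for every $i$. The other two claims follow by conditioning on the type of player $i$.
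\end{proof}

\begin{lemma}\label{lem.exist}
If $\cG$ has a density and a prescription is self-enforcing, then for any report-dependent costs there is an obedient exact Bayes Nash equilibrium.
\end{lemma}
\begin{proof}
By Balder's theorem~\cite{Bal88}, a Bayesian game with finitely many players and actions has an equilibrium in behavioral strategies under two conditions. The payoffs must be measurable and integrably bounded, and the joint law of the types must be absolutely continuous with respect to the product of its marginals. We regard questions as part of the types. The first condition holds because payments are bounded and $\E c_i<\infty$. The second holds because the data have a joint density and, by Assumption~\ref{a.indep}, the costs are independent given the data, with the law of $c_i$ depending only on $(x_i,y_i)$.

Apply the theorem after adding a fine of $\sup\pi_i+c_i\eps^2+1$ for disobedience. The resulting equilibrium is obedient. Now remove the fine. By Definition~\ref{def.self}, the best-paid message is prescribed, and it gives strictly higher utility than every unprescribed message. Hence the profile is still an equilibrium.
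\end{proof}

\section{Proofs from Section~\ref{s.threshold}}\label{app.threshold}

\subsection{Proof of Theorem~\ref{thm.priv} (Privacy, Individual Rationality and Budget)}

One player changes $s(t)$ by at most $2Y/n$, so $\tilde\theta$ is $(\eps/2)$-private. Given $k$, a player in $N_j$ affects only the coin $o_j$. Each value of this coin has probability at least $1/4$, and she changes this probability by at most $1/(2|N_j|)$. The likelihood ratio is thus at most $1+2/|N_j|\le e^{6/n}\le e^{\eps/2}$. Composition and the Billboard Lemma show that the mechanism is $\eps$-JDP.

Since $|q_k|\le1/3$, we have $|o_jq_k-q_k^2/4|\le1/2$. Every payment to a participant therefore lies in $[a,2a]$. The remaining claims follow from $a=\tau\eps^2$ and Assumption~\ref{a.cost}. \qed

\subsection{Proof of Theorem~\ref{thm.truth} (Truthfulness)}

Let $i\in N_j$, and put $\bar\mu=\E[\mu^{1-j}\mid x_i,y_i,c_i]$. By Assumption~\ref{a.indep}, the conditioning on $c_i$ can be dropped. A report that induces the prediction $q$ earns, in expectation,
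\[
a\Big(\frac32+\frac{\bar\mu^\top q}{2d}-\frac{\|q\|^2}{4d}\Big)
=a\Big(\frac32+\frac{\|\bar\mu\|^2-\|q-\bar\mu\|^2}{4d}\Big).
\]
For every player $l$ we have $\E[x_ly_l\mid\theta]=\theta/(d+2)$. So if the others are truthful, then $\bar\mu=q(x_i,y_i)$ and the truthful report is optimal.

In a threshold profile, each other player misreports or withdraws with conditional probability at most $\alpha$. Doing so changes $x_l\hy_l/Y$ by at most $2$ in norm. Thus $\|\bar\mu-q(x_i,y_i)\|\le2\alpha$, and a misreport raises the expected payment by at most $a\alpha^2/d$. If $c_i\le\tau$, it lowers a report-dependent cost by at most $a$. Withdrawal gains nothing, by Theorem~\ref{thm.priv}. \qed

\subsection{Proof of Theorem~\ref{thm.acc} (Accuracy)}

We first bound $\chi$. A coordinate $\xi$ of $\xi_i$ satisfies $\E\xi^2=1$ and $\E\xi^4=3(d+2)/(d+4)\le3$. The elementary inequality $\xi\phi(\xi)\ge\xi^2-\frac4{27}\xi^4$ gives $\chi\ge5/(9\sqrt{d+2})$.

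Next we bound $s(\theta)$. Let $s^*$ be the score computed from the true data. By rotational symmetry, $\E[\phi(v^\top\xi_i)y_i\mid\theta]=\chi v^\top\theta$ for unit vectors $v$. Symmetrization, followed by contraction with $\phi_i=y_i\phi/Y$, yields
\[
\E[s^*(\theta)^2\mid\theta]\le16Y^2\,\E\Big\|\frac1n\sum_ir_i\xi_i\Big\|^2=\frac{16Y^2d}{n}.
\]
In a threshold profile we have $s(\theta)\le s^*(\theta)+2YK/n$.

Now condition on $\theta$ and on the inputs, and put $\lambda=n\eps/(8Y)$. The triangle inequality gives $|s(t)-\chi\|t-\theta\||\le s(\theta)$ for all $t$. Hence the density of $\tilde\theta$ is at most $e^{2\lambda s(\theta)}$ times the probability density proportional to $e^{-\lambda\chi\|t-\theta\|}$. Under the latter, $Z=\lambda\chi\|\tilde\theta-\theta\|$ has the Gamma$(d,1)$ distribution, for which $\E e^{Z/2}=2^d$. Under the actual distribution, therefore,
\[
\Pr[Z>z]\le2^d\,e^{2\lambda s(\theta)-z/2}.
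\]
So $Z$ is stochastically dominated by $4\lambda s(\theta)+2d\ln2$ plus an exponential variable of mean $2$, and $(\E Z^2)^{1/2}\le4\lambda s(\theta)+5d$. Projection does not increase the distance to $\theta$. The conditional mean squared error is thus at most
\[
\chi^{-2}\Big(4s^*(\theta)+\frac{8YK}{n}+\frac{40Yd}{n\eps}\Big)^2 .
\]
Taking expectations given $\theta$ proves the first claim. The bounds on the moments of $K$ follow from Assumption~\ref{a.tail} and Lemma~\ref{lem.pairs}. \qed

\section{Proofs from Section~\ref{s.exact}}\label{app.exact}

We fix an index $k$, drop it from the notation, and write $u=\theta^\top x^k$. All constants are chosen to work for the $d$ indices at once. We choose $\gamma$ first, then $\lambda$, then $\rho$. Constants in $O(\cdot)$ may depend on $\gamma$ and $\lambda$ but \emph{not} on $\rho$. Those in $O_\rho(\cdot)$ may also depend on $\rho$. Uniformly in $\theta$ and in $x\in A$,
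\begin{equation}\label{eq.close}
S(\theta)=\Gamma(u)+O(\rho),\qquad U(S(\theta))=\theta^\top x+O(\rho).
\end{equation}
The \emph{window} is the set of pairs $(x,y)$ with $x\in A$ and $|y-y_0|\le h$.

\subsection{Proof of Theorem~\ref{thm.exact} (Exact Truthfulness)}

We need two lemmas. The first describes a player's incentives when $\hat S$ is replaced by its ideal value $S(\theta)$. The second bounds the effect of this replacement.

\begin{lemma}\label{lem.margin}
There are $\gamma,\lambda,\kappa>0$ such that the following hold for all sufficiently small $\rho$.
\begin{enumerate}
\item In the window, $\post{\Phi(S)}_{x,y}\ge\post{\tilde\Phi(S)}_{x,y}+\gamma/2$.
\item For all $x\in A$, all questions $\omega$ and all feasible $y\ne\omega$, we have $\dfrac{\psi(x,y)-\psi(x,\omega)}{y-\omega}\ge\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the window, $y-\theta^\top x$ is within $2h$ of $y_0$. The posterior therefore has a density with respect to $\cF$ that is bounded above and below by positive constants, and
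\[
\partial_y\post{f}_{x,y}=\mathrm{Cov}_{x,y}\big(f,\ (\log g)'(y-\theta^\top x)\big).
\]
The second argument of this covariance is bounded. It is also an increasing function of $\theta^\top x$, with slope bounded away from zero. The posterior variance of $\theta^\top x$ is bounded away from zero because the prior variance is. Hence there are $C_0,\kappa_0>0$, independent of $\gamma,\lambda,\rho$, such that in the window
\begin{equation}\label{eq.window}
|\post{f}_{x,y}|+|\partial_y\post{f}_{x,y}|\le C_0\,\E_\cF|f|,\qquad
\partial_y\post{\theta^\top x}_{x,y}\ge2\kappa_0 .
\end{equation}

Set $\gamma=\kappa_0h/2$, and let $\Psi=U-\Phi\ge0$ be the penalty. The lower bound on the posterior density gives
\[
\E_\cF\Psi(\Gamma(u))=\frac{\E_\cF e^{\lambda u}}{\lambda Z}\le\frac{C_1}{\lambda},
\]
with $C_1$ independent of $\lambda$. Fix $\lambda$ so that $C_0C_1/\lambda\le\min\{\kappa_0,\gamma\}/4$. By \eqref{eq.close} and \eqref{eq.window}, in the window and for small $\rho$,
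\[
\post{\Psi(S)}_{x,y}\le\frac\gamma4+O(\rho)\le\frac\gamma2,\qquad
\partial_y\post{\Phi(S)}_{x,y}\ge2\kappa_0-\frac{\kappa_0}4-O(\rho)\ge\kappa_0 .
\]
This proves the first claim. It also proves the second when $|y-y_0|\le h$, for any $\kappa\le\kappa_0$.

It remains to treat $y$ outside the window. For $y'>y$ and $t'>t$, log-concavity gives $g(y'-t')g(y-t)\ge g(y'-t)g(y-t')$. This is the monotone likelihood ratio property, and it implies that $\post{\theta^\top x}_{x,y}$ is nondecreasing over feasible $y$. Moreover, for every feasible $y$,
\[
\post{\theta^\top x}_{x,y}-\gamma-O(\rho)\le\psi(x,y)\le\post{\theta^\top x}_{x,y}+O(\rho),
\]
where the lower bound comes from the insured bet. Since $\rho\le h/2$, for $y>y_0+h$ we obtain
\[
\psi(x,y)-\psi(x,\omega)\ge2\kappa_0(h-\rho)-\gamma-O(\rho)\ge\gamma/2 .
\]
In the same way, the difference is at most $-\gamma/2$ for $y<y_0-h$. As $|y-\omega|\le2Y$, we may take $\kappa=\min\{\kappa_0,\gamma/(4Y)\}$.
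\end{proof}

Set $\zeta=2\eps^2/(\kappa b)$. The functions $\Phi$, $\tilde\Phi$ and $\psi$ are bounded. We can thus choose $a_0$ so large that every payment to a participant lies in $[\kappa Yb,\ 2a_0b]$.

\begin{lemma}\label{lem.stable}
Let $w\le\rho$, and suppose that all players other than $i$ obey the truthful prescription. Let $\E_i$ denote expectation given player $i$'s type $(x,y,c)$ with $x\in A$, her question $\omega$, and any message that she sends. Then
\[
|\E_i\Phi(\hat S)-\post{\Phi(S)}_{x,y}|+|\E_i\tilde\Phi(\hat S)-\post{\tilde\Phi(S)}_{x,y}|=O(w)+O_\rho(\nu).
\]
If $|y-\omega|\le\rho$, then moreover $|\E_i\Phi(\hat S)-\post{\Phi(S)}_{x,y}|=O(\rho w)+O_\rho(\nu)$.
\end{lemma}
\begin{proof}
By Assumption~\ref{a.indep}, the costs are independent given the data, and the law of $c_j$ depends only on $(x_j,y_j)$. The expectations of $\Phi(\hat S)$ and $\tilde\Phi(\hat S)$ depend only on the joint law of the types. To compute them, we may therefore take $\theta$ to be independent of the costs given the data. The types are then independent given $\theta$, and player $i$'s posterior is $\post{\cdot}_{x,y}$.

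For $j\ne i$, let $e_j=\one\{x_j\in A\}\big(\one\{j\text{ answers yes}\}-\one\{y_j>\omega_j\}\big)$. Define
\[
\beta_1(\theta)=\frac1{n\rho^d}\sum_{j\ne i}\E\big[e_j\one\{|y_j-\omega_j|\le w\}\bigm|\theta\big],
\]
and define $\beta_2(\theta)$ in the same way with $|y_j-\omega_j|>w$. Write
\[
\hat S=S(\theta)+\beta_1(\theta)+\beta_2(\theta)+N .
\]
The remainder $N$ consists of a centered average of bounded terms that are independent given $\theta$, the Laplace noise, and an $O_\rho(1/n)$ term due to player $i$. Hence $\E_i|N|=O_\rho(\nu)$.

By obedience, player $j$ contributes to $\beta_2$ only if $w<|y_j-\omega_j|\le w+c_j\zeta$. Given all the types, this event has probability at most $c_j\zeta/\rho$. Lemma~\ref{lem.pairs} then gives $\E_i|\beta_2|\le\bar c\,\zeta/\rho^{d+1}=O_\rho(\nu)$.

Strategies do not depend on $\theta$. There is therefore a function $D$, which satisfies $|D|\le1$ and does not depend on $\theta$, such that
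\[
\beta_1(\theta)=\E_{x',\omega'}\int_{\omega'-w}^{\omega'+w}D(x',y',\omega')\,g(y'-\theta^\top x')\,dy' .
\]
Here $x'$ is uniform on $A$ and $\omega'$ is a random question. Throughout the integral, $g(y'-\theta^\top x')=g(y_0-u)+O(\rho)$. Thus
\begin{equation}\label{eq.rankone}
\beta_1(\theta)=\bar D\,g(y_0-u)+O(\rho w),
\end{equation}
where $|\bar D|\le2w$ and $\bar D$ does not depend on $\theta$. In particular $\beta_1=O(w)$. The first claim follows, because $\Phi$ and $\tilde\Phi$ are Lipschitz.

For the second claim, differentiate the identity $\Phi(\Gamma(u))=u-e^{\lambda u}/(\lambda Z)$ to get
\[
\Phi'(\Gamma(u))\,g(y_0-u)=1-e^{\lambda u}/Z .
\]
Taylor's theorem, together with \eqref{eq.close}, \eqref{eq.rankone} and $w\le\rho$, now gives
\begin{align*}
\E_i\Phi(\hat S)-\post{\Phi(S)}_{x,y}
&=\post{\Phi'(S)\beta_1}_{x,y}+O(w^2)+O_\rho(\nu)\\
&=\bar D\,\post{1-e^{\lambda u}/Z}_{x,y}+O(\rho w)+O_\rho(\nu).
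\end{align*}
By the definition of $Z$, the last posterior expectation vanishes at $(x^k,y_0)$. It is Lipschitz in $(x,y)$ on the window, so it is $O(\rho)$ when $|y-\omega|\le\rho$.
\end{proof}

We can now prove the theorem. Fix $\rho$ so small that the term $O(\rho w)$ in Lemma~\ref{lem.stable} is at most $\kappa w/4$. Then let $w$ be a constant multiple of $\nu$, so large that the terms $O_\rho(\nu)$ are at most $\kappa w/4$. If $\nu$ is small enough, then $w\le\rho$, and the first bound in Lemma~\ref{lem.stable} is less than $\min\{\kappa\rho/2,\gamma/4\}$.

Consider a player with $x\in A$. The expected payment of the better of $\Hi$ and $\Hi'$, minus that of $\Lo$, can be written as
\[
b\,\big(\psi(x,y)-\psi(x,\omega)+\mathrm{err}\big).
\]
If $|y-\omega|>\rho$, then $|\mathrm{err}|\le\kappa\rho/2$. If $|y-\omega|\le\rho$, then the first part of Lemma~\ref{lem.margin} shows that $\Hi$ is the better of the two answers under both $S$ and $\hat S$. In this case the second bound in Lemma~\ref{lem.stable} gives $|\mathrm{err}|\le\kappa w/2$.

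A player who is not marginal thus has $|\mathrm{err}|\le\kappa|y-\omega|/2$. By the second part of Lemma~\ref{lem.margin}, her best truthful answer beats every untruthful answer by at least
\[
\frac{b\kappa|y-\omega|}2>\frac{b\kappa c\zeta}2=c\eps^2 .
\]
It beats withdrawal by at least $\kappa Yb\ge b\kappa|y-\omega|/2>c\eps^2$. The prescription is therefore self-enforcing. \qed

\subsection{Proof of Theorem~\ref{thm.exactacc} (Privacy, Accuracy, Individual Rationality and Budget)}

The vector of counts has $\ell_1$ sensitivity at most $2$, so the Billboard Lemma gives $\eps$-JDP. Payments to participants lie in $[\kappa Yb,2a_0b]$, which gives the budget. A participant can have negative utility only if $c_i>\kappa Yb/\eps^2$. By Markov's inequality, this has probability $O(\nu)$.

Let $K$ now denote the number of marginal players, and recall that $\rho$ is a constant. Given the types, players are marginal independently, with probabilities at most $(w+c_i\zeta)/\rho$. Lemma~\ref{lem.pairs} gives $\E K=O_\rho(n\nu)$ and $\E K^2\le n+n^2(w+\bar c\zeta)^2/\rho^2$. In an obedient profile, each count differs from its truthful value by at most $K$. Hence
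\[
\E\max_k|\hat S_k-S_k(\theta)|^2=O_\rho(\nu^2).
\]

Let $g_-$ and $g_+$ be the minimum and maximum of $g$ on $[y_0-2h,y_0+2h]$. For $\|t\|,\|t'\|\le R$, the mean value theorem gives
\[
|S_k(t)-S_k(t')|\ge g_-|(t-t')^\top x^k|-g_+\rho\,\|t-t'\| .
\]
The vectors $x^k$ form a basis. So, if $\rho$ was chosen small enough, there is a constant $c_0>0$ with $\max_k|S_k(t)-S_k(t')|\ge c_0\|t-t'\|$. The definition of $\hth$ then gives $\|\hth-\theta\|\le(2/c_0)\max_k|\hat S_k-S_k(\theta)|$, and the risk bound follows. \qed

\section{Proofs from Section~\ref{s.lower}}

On the hard instance, $g$ is continuously differentiable on $\R$ with a Lipschitz derivative, and
\[
g\le1,\qquad \|g'\|_\infty\le2,\qquad \|g'\|_1=2,\qquad \|g''\|_1=2\pi,\qquad \int_{-1}^1 \frac{g'^2}{g}=\pi^2 .
\]
Also $\E(v^\top x_i)^2\le\|v\|^2/d$ for every $v$. An estimate that is independent of $\theta$ has risk at least $1/3$, so we may assume $\eps>0$. We regard strategies as defined for all real $y$, so that they induce a law of $\hth$ for every $\theta\in\R^d$. We begin with three standard lemmas.

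\begin{lemma}[Coupling]\label{lem.couple}
Let $\hth$ be $\eps$-private. Let $P$ and $P'$ be its laws under two product distributions on the inputs, and let $T$ be the sum of the total variation distances between corresponding factors. Then $\TV(P,P')\le\eps T$, and $P(E)\le e^dP'(E)+\eps T/d$ for every event $E$.
\end{lemma}
\begin{proof}
Couple the inputs so that the number $H$ of coordinates in which they differ has mean $T$. Given the inputs, the two probabilities of $E$ are within a factor $e^{\eps H}$. They therefore differ by at most $1-e^{-\eps H}\le\eps H$, which proves the first claim. The second follows from $\Pr[\eps H>d]\le\eps T/d$.
\end{proof}

\begin{lemma}[Two points]\label{lem.two}
Let $v$ be $h$ times the $k$-th unit vector, where $0<h\le d^{-1/2}$. Let $(P_\theta)$ and $(P'_\theta)$ be families of laws for $\hth$ such that $\E_{\theta\sim\cF}\TV(P_\theta,P'_{\theta-v})\le1/4$. Then $\E(\hth_k-\theta_k)^2\ge h^2/16$ under at least one of the two families.
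\end{lemma}
\begin{proof}
We always have $(\hth_k-\theta_k)^2+(\hth_k-\theta_k+h)^2\ge h^2/2$. The mean squared errors under $P_\theta$ and $P'_{\theta-v}$ thus sum to at least $\frac{h^2}2(1-\TV(P_\theta,P'_{\theta-v}))$. Integrate over the set of $\theta\in Q$ with $\theta-v\in Q$, which has prior probability at least $1/2$. The two Bayes risks sum to at least $h^2/8$.
\end{proof}

\begin{lemma}[Sampling error]\label{lem.stat}
On the hard instance, every profile of every mechanism has risk $\Omega(\min\{1,d^2/n\})$.
\end{lemma}
\begin{proof}
The estimate is a randomized function of the true data. We have $\|\sqrt g-\sqrt{g(\cdot+t)}\|_2^2\le\pi^2t^2/4$. Squared Hellinger distance is subadditive over independent samples, so the laws of the data under $\theta$ and $\theta-v$ are within $\frac\pi2\|v\|\sqrt{n/d}$ in total variation. Apply Lemma~\ref{lem.two} to each coordinate, with $P=P'$ and $h=\min\{d^{-1/2},\sqrt{d/n}/(2\pi)\}$, and sum over the coordinates.
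\end{proof}

\subsection{Proof of Theorem~\ref{thm.low1} (Threshold Strategies)}

If $\tau\le1$, then all players may report $0$, and the risk is at least $1/3$. So let $\tau>1$ and $\alpha=\tau^{-p}$. Universal truth-telling is a threshold profile, and in it the payments are independent of the costs. Individual rationality for all $c_i\le\tau$ therefore forces $\E\pi_i\ge\tau\eps^2$. Hence $\cB\ge n\tau\eps^2$.

Define
\[
\beta=\frac d{n\eps},\qquad
\Delta=\min\Big\{d^{-1/2},\ \tfrac14\max\{\beta,\sqrt{\alpha\beta}\}\Big\},\qquad r=\sqrt d\,\Delta\le1 .
\]
For each $v\in rQ$ we construct a threshold profile $\sigma^v$ with the following property. The law of a player's input under $(\theta,\sigma^v)$ is within $\beta/4$, in total variation, of the law of a truthful input under $\theta-v$. Note that $\E(v^\top x_i)^2\le\Delta^2$.

If $\alpha\le\beta$, let $\sigma^v$ be truthful. The distance is at most $\frac12\|g'\|_1\E|v^\top x_i|\le\Delta\le\beta/4$.

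If $\alpha>\beta$, let the players with $c_i>\tau$ report $y_i-v^\top x_i/\alpha$. Condition on $x_i$ and put $t=v^\top x_i$. Up to a common translation, the two densities to be compared are $(1-\alpha)g+\alpha g(\cdot+t/\alpha)$ and $g(\cdot+t)$. Both have the first-order expansion $g+tg'$. By Taylor's theorem in $L^1$, their $L^1$ distance is at most $\frac12\|g''\|_1(t^2/\alpha+t^2)\le2\pi t^2/\alpha$. The total variation distance is thus at most $\pi\Delta^2/\alpha\le\beta/4$.

Now draw $v$ uniformly from $rQ$, independently of $\theta$, and run $\sigma^v$. Let $P_{\theta'}$ be the law of $\hth$ under truthful reports and parameter $\theta'$. Since $\eps n\beta/(4d)=1/4$, Lemma~\ref{lem.couple} gives
\[
\Pr\big[\|\hth-\theta\|\le r/100\big]\le e^d\,\E_{\theta,v}\,P_{\theta-v}\big(\|\hth-\theta\|\le r/100\big)+\frac14 .
\]
Put $\theta'=\theta-v$. The density of $(\theta',v)$ is at most $2^d$ times the uniform density on $2Q\times rQ$. Under that uniform density, $v$ is independent of $(\theta',\hth)$, and the event says that $v$ lies within $r/100$ of $\hth-\theta'$. A ball of radius $r/100$ has volume at most $(2\pi e/d)^{d/2}(r/100)^d$, while $rQ$ has volume $(2r/\sqrt d)^d$. The first term on the right is therefore at most $(e\sqrt{2\pi e}/100)^d<1/4$. It follows that some $\sigma^v$ has risk at least
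\[
\frac12\Big(\frac r{100}\Big)^2=\Omega\big(\min\{1,\ d\max\{\beta^2,\alpha\beta\}\}\big).
\]
Finally, a maximum dominates any weighted geometric mean, so
\[
\max\{\beta^2,\alpha\beta\}\ge(\beta^2)^{\frac{2p-1}{2p+1}}(\alpha\beta)^{\frac2{2p+1}}
=\Big(\frac{d^2}{n^2\eps^2\tau}\Big)^{\frac{2p}{2p+1}}
\ge\Big(\frac{d^2}{n\cB}\Big)^{\frac{2p}{2p+1}} .
\]
Together with Lemma~\ref{lem.stat}, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm.low2} (Exact Incentives)}

Apply Lemma~\ref{lem.exist} with all privacy costs equal to zero. This gives an obedient profile $\sigma$ in which every player maximizes her expected payment. Let $v$ be $h$ times the first unit vector, where
\[
h=\min\{d^{-1/2},(1600\,n\cB)^{-1/3}\}.
\]
We construct a second obedient profile $\sigma'$ such that $(\theta,\sigma')$ is hard to distinguish from $(\theta-v,\sigma)$.

\paragraph{Incentives vary slowly.}
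Fix a player $i$ and her side information $s=(x,c,\omega)$, which is independent of $\theta$ and $z_i$. Let $\Pi(r,\theta)\ge0$ be her expected payment for message $r$, given $s$ and $\theta$, when the others play $\sigma$. Define
\[
W(r,y)=\int\Pi(r,\theta)\,g(y-\theta^\top x)\,d\cF(\theta),\qquad
m(y)=\int g(y-\theta^\top x)\,d\cF(\theta),\qquad
V=\int\max_rW(r,y)\,dy .
\]
Her expected payment given $s$ and $y$ is $W(r,y)/m(y)$. Hence $V=V_i(s)$ is her expected payment under $\sigma$ given $s$, and $\sum_i\E V_i\le\cB$.

For each $r$ we have $\int\Pi(r,\theta)\,d\cF(\theta)=\int W(r,y)\,dy\le V$. Since $\Pi\ge0$ and $\|g'\|_\infty\le2$, the function $W(r,\cdot)$ is $2V$-Lipschitz. Consequently, if $r$ maximizes $W(\cdot,y')$ and $|y-y'|\le h$, then
\begin{equation}\label{eq.mimic}
W(r,y)\ge\max_{r'}W(r',y)-4Vh .
\end{equation}
The strategy $\sigma_i$ chooses maximizers of $W(\cdot,y')$ for Lebesgue almost every $y'$. This includes the points with $m(y')=0$, where $W$ vanishes.

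\paragraph{The shifted profile.}
Put $\mu=4Vh/\eps^2$, $J=\{y:m(y)\ge\mu\}$ and $t=v^\top x$, so that $|t|\le h$. Under $\sigma'_i$, a player with response $y$ acts as $\sigma_i$ would with the response
\[
y'=y-t\,\one_J(y).
\]
By \eqref{eq.mimic}, against $\sigma$ her message earns within $\eps^2\le c\eps^2$ of the best-paid message. Since $\sigma$ is obedient and the prescription is self-enforcing, this message is prescribed. Thus $\sigma'$ is obedient.

\paragraph{The shift is hard to detect.}
Given $\theta$ and $s$, let $f(y)=g(y-\theta^\top x)\one_{J^c}(y)$. The density of $y'$ is
\[
g\big(y'-(\theta-v)^\top x\big)+f(y')-f(y'+t).
\]
The first term is the density of a true response under $\theta-v$. Let $T_i(\theta,s)$ be the total variation distance between the laws of player $i$'s message under $(\theta,\sigma')$ and under $(\theta-v,\sigma)$, given $s$. Then $T_i(\theta,s)$ is at most $h/2$ times the variation of the function $f$.

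The function $m$ is continuous, bounded by $1$ and supported in $[-2,2]$. It is also log-concave, being a marginal of a log-concave function (Pr\'ekopa's theorem). So $J$ is an interval, possibly empty. It has at most two endpoints, and $m=\mu\le1$ at each of them. Since $J$ does not depend on $\theta$, the jumps of $f$ have total size at most $2\sqrt\mu$ on average over $\theta\sim\cF$. By the Cauchy--Schwarz inequality, the rest of the variation has average
\[
\E_\theta\int_{J^c}|g'(y-\theta^\top x)|\,dy\le\Big(\int_{-1}^1\frac{g'^2}g\Big)^{1/2}\Big(\int_{J^c}m\Big)^{1/2}\le\pi\sqrt{4\mu}.
\]
Hence $\E_\theta T_i(\theta,s)\le5h\sqrt\mu=10h^{3/2}\sqrt{V_i(s)}/\eps$.

Apply Lemma~\ref{lem.couple} conditionally on $\theta$ and on all the side information, and then average. The laws of $\hth$ under $(\theta,\sigma')$ and $(\theta-v,\sigma)$ have average total variation distance at most
\[
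10h^{3/2}\sum_i\E\sqrt{V_i}\le10h^{3/2}\sqrt{n\cB}\le\frac14 .
\]
By Lemma~\ref{lem.two}, one of the obedient profiles $\sigma$ and $\sigma'$ has risk at least $h^2/16$. Lemma~\ref{lem.stat} supplies the term $1/n$. \qed

\subsection{Proof of Corollary~\ref{cor.main} (Main result)}

The \emph{trivial mechanism} publishes $0$ and pays nothing. It is $0$-JDP and has risk at most $R^2$. All utilities in it are zero, and the prescription that allows every message is self-enforcing. Algorithms~\ref{alg.moment} and~\ref{alg.survey} always have risk at most $4R^2$.

For the first part, let $\alpha=(d^2/(n\cB))^{p/(2p+1)}$. If $\alpha>1/17$, then $\cR(n,d,\cB)\ge1/289$ and the trivial mechanism suffices. Otherwise run Algorithm~\ref{alg.moment} with $\tau=\alpha^{-1/p}$ and $\eps=\sqrt{\cB/(2n\tau)}$. Then $d/(n\eps)=\sqrt2\,\alpha$, which implies $\eps\ge12/n$, and $a=\cB/(2n)$. Theorems~\ref{thm.priv}--\ref{thm.acc} give budget at most $\cB$, slack at most $\cB/n$, and risk $O(Y^2(d^2/n+d\alpha^2))$.

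For the second part, take $b=\cB/(2a_0n)$ and $\eps=(n\cB)^{1/3}/n$. Then $\nu=\Theta(n^{-1/2}+(n\cB)^{-1/3})$. If $\nu$ is small enough, apply Theorems~\ref{thm.exact} and~\ref{thm.exactacc}. Otherwise the trivial mechanism suffices. Lemma~\ref{lem.exist} provides the exact equilibrium.

The optimality claims are Theorems~\ref{thm.low1} and~\ref{thm.low2}. \qed

\end{document}
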